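\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Periodic orbits hidden at a fixed point]{A short proof of the Qiao--Qu theorem on periodic orbits hidden at a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:(\CC^n,0)\to(\CC^n,0)$ be a holomorphic germ whose iterates all have an isolated fixed point at the origin, and let $\cN_q(f)$ be the number of orbits of period $q$ hidden there. By a theorem of Zhang, the linear part of $f$ decides which periods occur. Qiao and Qu classified the linear parts that impose no further condition on the numbers $\cN_q(f)$. We give a short self-contained proof of their classification. We express $\cN_q(f)$ as the dimension of one eigenspace of a local algebra, and find the obstacles by inspecting monomials and by linear algebra.
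\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Phi:(\CC^n,0)\to(\CC^n,0)$ be a holomorphic germ, and let $(\Phi)\subset\CC\{x\}$ be the ideal generated by its components. The \emph{local algebra} and the \emph{zero order} of $\Phi$ are
\[
Q(\Phi)=\CC\{x\}/(\Phi),\qquad \pi(\Phi)=\dim Q(\Phi).
\]
The zero order is finite exactly when the origin is an isolated zero, and then it equals the local degree of $\Phi$ (see \cite{AGV}).

For an $n\times n$ matrix $\Lambda$, let $\cO_\Lambda$ be the set of germs $f:(\CC^n,0)\to(\CC^n,0)$ with $f'(0)=\Lambda$ whose fixed point indices $\pi(f^q-\id)$ are all finite. For such a germ the equations
\begin{equation}\label{eq:N}
\pi(f^q-\id)=\sum_{p\mid q}p\,\cN_p(f)\qquad(q\ge1)
\end{equation}
define the \emph{numbers of hidden periodic orbits} $\cN_q(f)$. By M\"obius inversion, $q\cN_q(f)$ is the local Dold index \cite{Dol}.

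Write $PE(\Lambda)$ for the set of periods of the nonzero periodic points of $x\mapsto\Lambda x$. A sequence $\{a_q\}_{q\ge1}$ of integers is \emph{admissible} for $\Lambda$ if
\begin{itemize}
\item $a_1\ge2$ when $1\in PE(\Lambda)$, and $a_1=1$ otherwise;
\item for $q\ge2$, $a_q\ge1$ when $q\in PE(\Lambda)$, and $a_q=0$ otherwise.
\end{itemize}
Completing work of Shub--Sullivan \cite{SS} and Chow--Mallet-Paret--Yorke \cite{CMY}, Zhang \cite{Zh} showed that $\{\cN_q(f)\}$ is admissible for every $f\in\cO_\Lambda$. The matrix $\Lambda$ is \emph{universal} if, conversely, every admissible sequence arises in this way.

Call roots of unity $\lambda_1,\dots,\lambda_r$, of orders $d_1,\dots,d_r$, a \emph{chain} if
\[
d_j\mid d_{j+1},\qquad d_j\ne d_{j+1},\qquad \lambda_j=\lambda_{j+1}^{d_{j+1}/d_j}\qquad(1\le j<r).
\]
We give a new proof of the following result \cite[Theorem 1.2]{QQ}.

\begin{theorem}[Qiao and Qu]\label{main}
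Let $\Lambda$ be a Jordan matrix with $m$ blocks of arbitrary sizes, the eigenvalue $\lambda_j$ of the $j$-th block being a root of unity of order $d_j$. Then $\Lambda$ is universal if and only if the blocks can be ordered so that one of the following holds:
\begin{enumerate}
\item $\lambda_1,\dots,\lambda_m$ is a chain;
\item $\lambda_1,\dots,\lambda_{m-1}$ is a chain, $d_m\ge2$ and $\gcd(d_{m-1},d_m)=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Gorbovickis \cite{Gor} proved this for diagonal matrices with pairwise coprime orders $d_j>1$. The only earlier proof of the full theorem known to us is that of \cite{QQ}. It uses resonant normal forms, the index formula of \cite{QQZ}, a further normalization of the Jordan blocks, an arithmetic lemma, and Cronin's estimates in six cases.

Here one application of the implicit function theorem replaces the normal forms and the index formula, and it removes the Jordan blocks at the start. The main tool is then the eigenspace formula of Proposition \ref{eigen}. With it, the computations for equal and for divisible orders become a single count of monomials (Proposition \ref{II}). The arithmetic lemma is not needed, and the eigenvalue $1$ requires no cases of its own. We quote only textbook properties of zero orders.

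Proposition \ref{II} also covers orders such as $2,3,6$, which are pairwise coprime or comparable under divisibility but do not split into coprime chains. The concluding argument of \cite{QQ} passes over this configuration.
\end{remark}

\begin{remark}
Several ideas are borrowed. Lyapunov--Schmidt reduction on periodic sequences is a method of Vanderbauwhede and Ciocci (see \cite{CV,CN}). Trace formulas like Lemma \ref{trace} are familiar in equivariant singularity theory \cite{Wa,Ro,Da}. Propositions \ref{reduce} and \ref{divide} are versions of counting results in \cite{Gor,QQZ,QQ}. From \cite{QQ} we also take the idea of monotonicity, the cyclic change of weights at the end of Proposition \ref{II}, and the shape of the examples. The configurations in Cases III and IV were first excluded in \cite{Gor,QQ}, by means of other sequences.
\end{remark}

\section{Several properties of zero orders}

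We use the following standard facts about germs with an isolated zero \cite{AGV,Cro,JP}.
\begin{enumerate}
\item[(Z1)] $\pi(gh,\Phi_2,\dots,\Phi_n)=\pi(g,\Phi_2,\dots,\Phi_n)+\pi(h,\Phi_2,\dots,\Phi_n)$.
\item[(Z2)] $\pi(\Phi\circ\Psi)=\pi(\Phi)\pi(\Psi)$.
\item[(Z3)] Give $x_j$ a positive integer weight $w_j$. If all monomials of $\Phi_j$ have weight at least $o_j$, then $\pi(\Phi)\ge\prod_j o_j/w_j$. (This is Cronin's inequality, after the substitution $x_j\mapsto x_j^{w_j}$.)
\item[(Z4)] $\pi(\Phi)\ge1+\dim\ker\Phi'(0)$, and $\pi(\Phi)=1$ if $\Phi'(0)$ is invertible.
\item[(Z5)] (Conservation of number.) For a linear map $E$, the algebra $\CC\{x,\varepsilon\}/(\Phi+\varepsilon E)$ is a finite free $\CC\{\varepsilon\}$-module. Its fibre at a small $\varepsilon$ is the direct sum of the local algebras of $\Phi+\varepsilon E$ at the zeros near the origin.
\end{enumerate}
The germ on the zero space has $\pi=1$. We write $\fm$ for the maximal ideal of $\CC\{x\}$.

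In this section $\sigma$ is a linear automorphism of finite order of $W=\CC^n$, and $\Phi:(W,0)\to(W,0)$ commutes with $\sigma$. Thus $\Phi$ preserves each space $\Fix\sigma^q$, and $\sigma$ acts on $Q(\Phi)$ by composition. The $\zeta$-eigenspace of this action is denoted by $Q(\Phi)_\zeta$.

\begin{lemma}[Lyapunov--Schmidt reduction]\label{LS}
Let $K=\ker\Phi'(0)$, and let $C$ be a $\sigma$-invariant complement of the image of $\Phi'(0)$. There is an equivariant germ $\varphi:(K,0)\to(C,0)$ with $\varphi'(0)=0$ such that, equivariantly,
\[
Q(\Phi|_{\Fix\sigma^q})\cong Q(\varphi|_{K\cap\Fix\sigma^q})\qquad(q\ge1).
\]
In particular $Q(\Phi)\cong Q(\varphi)$. If $\Phi(K)\subset C$, one can take $\varphi=\Phi|_K$.
\end{lemma}

\begin{proof}
Since $\Phi$ is transverse to $C$, the germ $Z=\Phi^{-1}(C)$ is an invariant submanifold with tangent space $K$, and $\Phi|_Z:Z\to C$ has the same local algebra as $\Phi$. Identify $Z$ with $K$ by an equivariant linear projection $W\to K$, and put $\varphi=\Phi|_Z$. Averaging over the powers of $\sigma^q$ shows that transversality persists inside $\Fix\sigma^q$, so the same argument applies there. If $\Phi(K)\subset C$, then $Z=K$.
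\end{proof}

\begin{lemma}\label{conserve}
Suppose that $\pi(\Phi)<\infty$ and that the linear map $E$ commutes with $\sigma$. For small $\varepsilon$, the direct sum in {\rm(Z5)} is isomorphic to $Q(\Phi)$ as a representation of $\sigma$.
\end{lemma}

\begin{proof}
On the free module in (Z5), $\sigma$ acts by a matrix of finite order that is holomorphic in $\varepsilon$. The eigenvalues of such a matrix and their multiplicities are constant.
\end{proof}

\begin{lemma}\label{trace}
If $\pi(\Phi)<\infty$, the trace of $\sigma$ on $Q(\Phi)$ is $\pi(\Phi|_{\Fix\sigma})$.
\end{lemma}

\begin{proof}
We use induction on $\pi(\Phi)$. If $\pi(\Phi)=1$, both numbers are $1$. Otherwise apply Lemma \ref{conserve} with $E=\id$ and a small $\varepsilon\neq0$. The origin is a simple zero of $\Phi+\varepsilon\,\id$, so every zero near the origin has order less than $\pi(\Phi)$. Only the zeros fixed by $\sigma$ contribute to the trace. By induction, each contributes its order as a zero of $(\Phi+\varepsilon\,\id)|_{\Fix\sigma}$. By (Z5) these orders add up to $\pi(\Phi|_{\Fix\sigma})$.
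\end{proof}

\section{Counting the hidden periodic orbits}

\subsection{Reduction to one variable for each block}
Let $\Lambda$ be as in Theorem \ref{main}, and put
\[
D=\diag(\lambda_1,\dots,\lambda_m),\qquad M=\lcm(d_1,\dots,d_m),\qquad V_q=\Fix D^q\subset\CC^m.
\]
The coordinates on $V_q$ are the $x_j$ with $d_j\mid q$. The set $PE(\Lambda)$ consists of the least common multiples of the nonempty subfamilies of $d_1,\dots,d_m$. The empty family has least common multiple $1$.

A function $h$ has \emph{character} $\zeta$ if $h\circ D=\zeta h$, and is \emph{invariant} if it has character $1$. Let $\cE=\cE(\lambda_1,\dots,\lambda_m)$ be the set of germs $F:(\CC^m,0)\to(\CC^m,0)$ with
\[
F\circ D=D\circ F,\qquad F'(0)=0,\qquad \pi(F)<\infty.
\]
The first two conditions say that all monomials of $F_j$ have character $\lambda_j$ and degree at least $2$. For $F\in\cE$ define numbers $\nu_q(F)$ by
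\begin{equation}\label{eq:nu}
\pi(F|_{V_q})=\sum_{p\mid q}p\,\nu_p(F)\qquad(q\ge1).
\end{equation}
Note that $F|_{V_q}$ belongs to $\cE(\lambda_j:d_j\mid q)$ and has the same $\nu_p$ as $F$ for all $p\mid q$.

\begin{proposition}\label{reduce}
{\rm(a)} For each $f\in\cO_\Lambda$ there is $F\in\cE$ with $\nu_q(F)=\cN_q(f)$ for all $q\mid M$.

{\rm(b)} For each $F\in\cE$ there is $f\in\cO_\Lambda$ with $\cN_q(f)=\nu_q(F)$ for all $q\ge1$.
\end{proposition}

\begin{proof}
Let $f$ be a germ with linear part $\Lambda$, and let $L$ be a multiple of $M$. On the space $W$ of $L$-periodic sequences $z=(z_i)$ in $\CC^n$, put
\[
(\sigma z)_i=z_{i+1},\qquad \Phi(z)_i=f(z_i)-z_{i+1}.
\]
These maps commute. For $q\mid L$, eliminating $z_1,\dots,z_{q-1}$ gives $Q(\Phi|_{\Fix\sigma^q})\cong Q(f^q-\id)$.

For $\lambda^L=1$, the $\lambda$-eigenspace of $\sigma$ consists of the sequences $(\lambda^ia)$ with $a\in\CC^n$, and $\Phi'(0)$ acts on it as $\Lambda-\lambda$. Let $\mathbf e_j$ and $\mathbf e_j'$ be the first and last basis vectors of the $j$-th (upper triangular) Jordan block, and define embeddings $\alpha,\beta:\CC^m\to W$ by
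\[
\alpha(x)_i=\sum_j\lambda_j^ix_j\mathbf e_j,\qquad \beta(x)_i=\sum_j\lambda_j^ix_j\mathbf e_j'.
\]
Both intertwine $D$ with $\sigma$. The image of $\alpha$ is $K=\ker\Phi'(0)$, and that of $\beta$ is a complement $C$ of the image of $\Phi'(0)$. With $\varphi$ from Lemma \ref{LS}, the germ $F=\beta^{-1}\circ\varphi\circ\alpha$ commutes with $D$, has no linear part, and satisfies
\begin{equation}\label{eq:red}
\pi(F|_{V_q})=\pi(f^q-\id)\qquad(q\mid L).
\end{equation}
Taking $L=M$ and comparing \eqref{eq:N} with \eqref{eq:nu} proves (a).

Given $F\in\cE$, put $f(a)=\Lambda a+\sum_jF_j(x)\mathbf e_j'$, where $x_k$ is the $\mathbf e_k$-coordinate of $a\in\CC^n$. Then $\Phi\circ\alpha=\beta\circ F$ for every $L$. By the last assertion of Lemma \ref{LS}, \eqref{eq:red} holds for the given $F$ and all $q$. This proves (b).
\end{proof}

\subsection{A formula for the general case}

\begin{proposition}\label{eigen}
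Let $F\in\cE$ and let $\zeta$ be a primitive $q$-th root of unity. Then
\[
\nu_q(F)=\dim Q(F|_{V_q})_\zeta.
\]
In particular, $\nu_q(F)=0$ unless $q=\lcm(d_j:d_j\mid q)$.
\end{proposition}

\begin{proof}
By Lemma \ref{trace}, the trace of $D^k$ on $Q(F|_{V_q})$ is $\pi(F|_{V_{\gcd(k,q)}})$. By \eqref{eq:nu}, the dimension of the eigenspace is therefore
\[
\frac1q\sum_{k=1}^q\zeta^{-k}\sum_{p\mid\gcd(k,q)}p\,\nu_p(F)
=\sum_{p\mid q}\nu_p(F)\,\frac pq\sum_{l=1}^{q/p}\zeta^{-pl}=\nu_q(F).
\]
If $q\neq\lcm(d_j:d_j\mid q)$, no monomial on $V_q$ has character $\zeta$.
\end{proof}

\subsection{A formula for a special case}

\begin{proposition}\label{divide}
Let $F\in\cE$, let $T$ be a set of indices, and put $q=\lcm(d_j:j\in T)$. Suppose that $d_j\nmid\lcm(d_i:i\ne j,\ d_i\mid q)$ for each $j\in T$. Then $x_j$ divides $F_j|_{V_q}$ for $j\in T$, and the germ $H$ obtained from $F|_{V_q}$ by making these divisions satisfies $\pi(H)=q\,\nu_q(F)$.
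\end{proposition}

\begin{proof}
We may assume $V_q=\CC^m$. For $j\in T$, a monomial without $x_j$ cannot have character $\lambda_j$, so $x_j\mid F_j$. For $U\subset T$, the subspace $\{x_j=0,\ j\in U\}$ is $V_{q_U}$, where $q_U=\lcm(d_i:i\notin U)$. By (Z1),
\[
\pi(H)=\sum_{U\subset T}(-1)^{|U|}\pi(F|_{V_{q_U}})
=\sum_{p\mid q}p\,\nu_p(F)\sum_{U\subset T,\ p\mid q_U}(-1)^{|U|}.
\]
If $\nu_p(F)\ne0$, then $p=\lcm(d_i:d_i\mid p)$, so $p\mid q_U$ if and only if $U\subset\{j\in T:d_j\nmid p\}$. The inner sum then vanishes unless this set is empty, that is, unless $p=q$.
\end{proof}

\section{Monotonicity}

The next proposition lets us look at two or three eigenvalues at a time.

\begin{proposition}\label{mono}
Let $F\in\cE$, let $S$ be a set of indices, and put $q=\lcm(d_j:j\in S)$. There is $G\in\cE(\lambda_j:j\in S)$ with $\nu_q(G)\le\nu_q(F)$.
\end{proposition}

\begin{proof}
We may assume $V_q=\CC^m$. Let $E$ be the projection onto the coordinates outside $S$, and let $\varepsilon\ne0$ be small. Apply Lemma \ref{LS} to $F+\varepsilon E$, with $K=C=\ker E$, and call the result $G$. By Lemma \ref{conserve}, $Q(G)$ is isomorphic to a subrepresentation of $Q(F)$. Now use Proposition \ref{eigen}.
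\end{proof}

\section{The proof of Theorem \ref{main}}

Cases I and II will show that the eigenvalues of a universal matrix fall into chains. Cases III and IV will limit the number and the lengths of these chains.

\subsection{Case I: two orders, neither dividing the other}

\begin{proposition}\label{I}
Suppose that $d_1\nmid d_2$ and $d_2\nmid d_1$, and put $q=\lcm(d_1,d_2)$. If $\nu_q(F)\le1$ for some $F\in\cE$, then $\gcd(d_1,d_2)=1$.
\end{proposition}

\begin{proof}
By Proposition \ref{mono} we may assume $m=2$. By Proposition \ref{divide}, $H=(F_1/x_1,F_2/x_2)$ has $\pi(H)\le q$. Its components lie in the ideal $J$ generated by the nonconstant invariant monomials. Each $q$-th root of unity is the character of a monomial, and such a monomial of least degree is not in $J$. Hence $J$ has codimension at least $q$, so $J=(H)$ and the codimension is $q$.

Thus $J$ has two generators. Since $x_1^{d_1}$ and $x_2^{d_2}$ are among its minimal monomial generators, $J=(x_1^{d_1},x_2^{d_2})$. Therefore $q=d_1d_2$.
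\end{proof}

\subsection{Case II: one order divisible by all the others}

\begin{proposition}\label{II}
Suppose that every $d_j$ divides $d=d_1\ge2$, and that $\nu_d$ takes both values $1$ and $2$ on $\cE$. Then the eigenvalues, suitably ordered, form a chain.
\end{proposition}

\begin{proof}
Put $\zeta=\lambda_1$ and $z=x_1$. After reordering, write $\lambda_j=\zeta^{w_j}$ with $1=w_1\le w_2\le\dots\le w_m\le d$. Give $x_j$ the weight $w_j$, so that a monomial of weight $w$ has character $\zeta^w$. By Proposition \ref{eigen}, some $F\in\cE$ has $\dim Q(F)_\zeta=1$. The variables are linearly independent in $Q(F)$, so $w_j>1$ for $j>1$.

\smallskip
\emph{Step 1: a uniqueness property.} Fix a subset of the variables that contains $z$. Call a monomial in these variables \emph{resonant} if it has degree at least $2$ and the same character as one of them. Call it \emph{minimal} if, in addition, it has no resonant proper divisor. We claim that
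\begin{equation}\label{eq:unique}
\text{at most one minimal monomial has character }\zeta.
\end{equation}
Proposition \ref{mono} gives a germ $G$ in the chosen variables with $\dim Q(G)_\zeta\le1$. Its components lie in the ideal $J$ generated by the resonant monomials. So, modulo $\fm J$, the ideal $(G)$ is the linear span of the $G_j$, and its part of character $\zeta$ is spanned by $G_1$. Two minimal monomials of character $\zeta$, together with $z$, would be independent modulo $\fm J$. This would give $\dim Q(G)_\zeta\ge3-1$, and the claim follows.

For the next two steps, consider a monomial of weight $d+1$. It is resonant of character $\zeta$, and its proper divisors of degree at least $2$ have weights in $[2,d]$. So it is minimal unless one of these divisors has the same weight as a chosen variable.

\smallskip
\emph{Step 2: each $w_j$ divides $d$ or $d+1$.} Let $j>1$, and choose the variables $z$ and $x=x_j$. Write $d+1=kw_j+r$ with $0\le r<w_j$. Then $x^kz^r$ is minimal, because it is not divisible by $z^{w_j}$.

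If $d_j=d$, let $b\geq2$ be the least positive integer with $\lambda_j^b=\zeta$; then $x^b$ is minimal of character $\zeta$. If $d_j<d$, then $\zeta$ is not a power of $\lambda_j$. So none of the monomials $x^i$ $(2\le i\le d_j)$ and $zx^i$ $(1\le i<d_j)$ has character $\zeta$ or $\lambda_j$, and $zx^{d_j}$ is minimal of character $\zeta$. In both cases \eqref{eq:unique} gives $r\le1$.

\smallskip
\emph{Step 3: $w_i$ is a proper divisor of $w_j$ for $1<i<j$.} Suppose not, and choose the variables $z$, $y=x_i$ and $x=x_j$. Then no power $y^a$ with $a\ge2$ has weight $w_j$. By Step 2 there are monomials $x^kz^r$ and $y^lz^s$ of weight $d+1$ with $r,s\le1$. The first is minimal, since its divisors of degree at least $2$ have weight greater than $w_j$. By \eqref{eq:unique} the second is not minimal, so $y^az$ has weight $w_j$ for some $a<l$. But then $xy^{l-a}$ has weight $d+1$ and is minimal, contrary to \eqref{eq:unique}.

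\smallskip
\emph{Step 4: conclusion.} If $w_m\mid d$, then $d_j=d/w_j$ for all $j$, and $\lambda_m,\dots,\lambda_1$ is a chain. Otherwise $m\ge2$ and $w_m\mid d+1$. We show that in this case no $F\in\cE$ has $\nu_d(F)=2$.

All the $\lambda_j$ now have order $d$, so $\pi(F)=1+d\,\nu_d(F)$. Put $b_j=w_{j+1}/w_j$ for $j<m$, and $b_m=(d+1)/w_m$. With indices modulo $m$,
\begin{equation}\label{eq:cyc}
b_j\ge2,\qquad b_1\cdots b_m=d+1,\qquad\lambda_{j+1}=\lambda_j^{b_j}.
\end{equation}
The monomials outside $I=(x_1^{b_1},\dots,x_m^{b_m})$ have the weights $0,1,\dots,d$, each once. Among them only $x_j$ has character $\lambda_j$, so $(F)\subset I$. Comparing characters gives $F_{j+1}\equiv c_jx_j^{b_j}$ modulo $\fm I$, with $c_j\in\CC$. If no $c_j$ vanishes, then $(F)=I$ by Nakayama's lemma, and $\nu_d(F)=1$.

Suppose that some $c_j$ vanishes. The relations \eqref{eq:cyc} are invariant under cyclic renumbering, so we may assume $c_1=0$, the weights being $w_j=b_1\cdots b_{j-1}$ in the new numbering. The weights of the monomials of $F_j$ are congruent to $w_j$ modulo $d$, hence at least $w_j$. In $F_1$ they are at least $d+1$. In $F_2$ they are at least $d+b_1$, because $x_1^{b_1}$ is the only nonlinear monomial of weight $b_1$. By (Z3),
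\[
\pi(F)\ge\frac{(d+1)(d+b_1)}{b_1}=1+d\,(1+b_2\cdots b_m),
\]
so $\nu_d(F)\ge3$.
\end{proof}

\subsection{Case III: three coprime orders}
In this case and the next, the list of eigenvalues may also contain $1$, once. We call the corresponding variable $t$ and the corresponding component $F_0$. If $1$ is absent, we append an invariant variable $t$ and the component $F_0=t$ to each germ $H$ given by Proposition \ref{divide}. This does not change $\pi(H)$.

\begin{proposition}\label{III}
Suppose that there are exactly three eigenvalues other than $1$, with pairwise coprime orders $d_1,d_2,d_3$. No $F\in\cE$ satisfies
\[
\nu_{d_1}=\nu_{d_2}=\nu_{d_3}=1,\qquad
\nu_{d_1d_2}=\nu_{d_1d_3}=\nu_{d_2d_3}=\nu_{d_1d_2d_3}=2.
\]
\end{proposition}

\begin{proof}
Suppose that $F$ does. The invariant germs are the functions of $t$ and the $u_j=x_j^{d_j}$, so $F_0=h_0(t,u)$ and $F_j=x_jh_j(t,u)$. Let $\emptyset\neq T\subset\{1,2,3\}$ and $q=\prod_{j\in T}d_j$. By Proposition \ref{divide} and (Z2), $\nu_q$ is the zero order, in the variables $(t,u_1,u_2,u_3)$, of the germ with components
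\[
h_0,\qquad h_j\ \ (j\in T),\qquad u_j\ \ (j\notin T).
\]
We apply (Z4). Since $\nu_{d_1}=1$, we have $h_0'(0)\ne0$. Let $\alpha_j$ and $\beta_j$ be the differentials of $h_j$ and $u_j$ at the origin, taken modulo $h_0'(0)$. A triple $(\gamma_1,\gamma_2,\gamma_3)$ with $\gamma_j\in\{\alpha_j,\beta_j\}$ is independent if it uses exactly one $\alpha$, and dependent if it uses more.

Since $\nu_{d_1d_2d_3}=2$, the $\alpha_j$ span a plane $P$. By symmetry we may assume that $\alpha_1,\alpha_2$ span $P$. Then $\beta_3\in P$. As $(\alpha_1,\beta_2,\beta_3)$ and $(\beta_1,\alpha_2,\beta_3)$ are independent, $\beta_1,\beta_2\notin P$. As $(\alpha_1,\beta_2,\alpha_3)$ and $(\beta_1,\alpha_2,\alpha_3)$ are dependent, $\alpha_3$ is then a multiple of both $\alpha_1$ and $\alpha_2$. Hence $\alpha_3=0$, although $(\beta_1,\beta_2,\alpha_3)$ is independent.
\end{proof}

\subsection{Case IV: two chains of length two}

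\begin{proposition}\label{IV}
Suppose that the eigenvalues other than $1$ form two chains, with orders $d_1<d_2$ and $e_1<e_2$, where $\gcd(d_2,e_2)=1$. No $F\in\cE$ satisfies
\[
\nu_{d_2}=\nu_{e_2}=\nu_{d_1e_1}=1,\qquad\nu_{d_1e_2}=\nu_{d_2e_2}=\nu_{d_2e_1}=2.
\]
\end{proposition}

\begin{proof}
Call the variables $x_1,x_2,y_1,y_2$ and the corresponding components $X_1,X_2,Y_1,Y_2$. Put $d_0=e_0=1$, and let $R$ be the linear span of $t$, $u=x_1^{d_1}$ and $v=y_1^{e_1}$. Define $\tau,\xi_i,\eta_j\in R$ by letting $\tau$, $x_i\xi_i$ and $y_j\eta_j$ be the sums of the terms of $F_0$, $X_i$ and $Y_j$ that lie in $R$, $x_iR$ and $y_jR$ respectively. Put also $\xi_0=u$ and $\eta_0=v$. We claim that, for $0\le i,j\le2$ not both zero, $\nu_{d_ie_j}=1$ if and only if
\begin{enumerate}
\item[(i)] $X_1$ contains $x_2^{d_2/d_1}$ if $i=2$, and $Y_1$ contains $y_2^{e_2/e_1}$ if $j=2$; and
\item[(ii)] $\tau,\xi_i,\eta_j$ is a basis of $R$.
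\end{enumerate}

Restrict $F$ to $V_{d_ie_j}$, divide $X_i$ by $x_i$ if $i>0$, and divide $Y_j$ by $y_j$ if $j>0$. By Proposition \ref{divide}, the resulting germ $H$ has $\pi(H)=d_ie_j\nu_{d_ie_j}$. Let $J$ be the ideal generated by
\[
t,\qquad x_k^{d_k/d_{k-1}}\ \ (1\le k\le i),\qquad y_k^{e_k/e_{k-1}}\ \ (1\le k\le j).
\]
There are $d_ie_j$ monomials outside $J$, and their characters are distinct. The only ones that can share a character with a component of $H$ are thus $1$, $x_1$ and $y_1$, and these do not occur in $H$. Hence $(H)\subset J$. By Nakayama's lemma, $\nu_{d_ie_j}=1$ exactly when the components of $H$ span $J/\fm J$. On the nontrivial characters this is condition (i), and on the trivial character it is condition (ii). The claim is proved.

Suppose now that $F$ has the stated values. From $\nu_{d_2}=\nu_{e_2}=1$ we see that (i) holds for all $i,j$, that $\tau\ne0$, and that $\xi_2,\eta_2$ are nonzero in the plane $R/\CC\tau$. The three values $2$ then say that the pairs $(\xi_1,\eta_2)$, $(\xi_2,\eta_2)$ and $(\xi_2,\eta_1)$ are dependent in this plane. So $(\xi_1,\eta_1)$ is dependent too, which contradicts $\nu_{d_1e_1}=1$.
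\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}[Necessity]
Let $\Lambda$ be universal. By Proposition \ref{reduce}(a), any admissible values of the $\nu_q$ with $q\in PE(\Lambda)$ are attained simultaneously on $\cE$. Since $\nu_1(F)\ge1+\dim V_1$ by (Z4), and $\nu_1\le2$ is attained, at most one block has the eigenvalue $1$. Proposition \ref{I}, and Proposition \ref{II} applied on $V_{d_j}$, give:
\begin{enumerate}
\item[(A)] any two orders are coprime or comparable under divisibility;
\item[(B)] if $d_j\ge2$, the $\lambda_i$ with $d_i\mid d_j$ form a chain in some order.
\end{enumerate}

On the indices $j$ with $d_j\ge2$, comparability of the orders is an equivalence relation. Indeed, two divisors of $d_j$ among the orders are comparable by (B), and two multiples of $d_j$ are comparable by (A). By (B), applied to the largest order in a class, each class is a chain, and it remains one when $1$ is placed in front. By (A), orders from different classes are coprime.

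If there were three classes, let $q$ be the product of their least orders. Restriction to $V_q$ would contradict Proposition \ref{III}. If two classes had at least two members each, let $q$ be the product of their second least orders. Restriction to $V_q$ would contradict Proposition \ref{IV}. So either there is at most one class, and (1) holds, or there are two classes, one of them a singleton, and (2) holds.
\end{proof}

\begin{proof}[Sufficiency]
Let $\{a_q\}$ be admissible. By Proposition \ref{reduce}(b) it is enough to find $F\in\cE$ with $\nu_q(F)=a_q$ for $q\in PE(\Lambda)$. The other values are then correct by Proposition \ref{eigen}, and because $\nu_1=1$ when $V_1=0$. Case (1) follows from case (2): append an eigenvalue of order at least $2$ and coprime to $d_m$, prescribe the value $1$ at the new periods, and restrict the resulting germ to $V_{d_m}$.

Assume (2), and put $e=d_m$ and $y=x_m$. The periods are $e$ and the numbers $d_i$, $d_ie$ with $i<m$. Define
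\begin{gather*}
u=x_1^{d_1},\qquad v=y^e,\qquad g=u-v^{a_e},\qquad h_i=u^{a_{d_i}-1}g+v^{a_{d_ie}},\\
F_i=x_ih_i+x_{i+1}^{d_{i+1}/d_i}\quad(i<m),\qquad F_m=yg,
\end{gather*}
where the second term of $F_{m-1}$ is omitted, and $x_1h_1$ is replaced by $h_1$ if $d_1=1$. Then $F$ commutes with $D$. It has no linear part, since $a_1\ge2$ when $d_1=1$.

For each period $q$, form the germ $H_q$ on $V_q$ as in Proposition \ref{divide}, dividing by the last variable of the chain (if its order exceeds $1$) and by $y$ (if present):
\begin{gather*}
H_{d_i}=(F_1,\dots,F_{i-1},h_i)|_{y=0},\qquad H_{d_ie}=(F_1,\dots,F_{i-1},h_i,g),\\
H_e=-v^{a_e}\quad\text{if }d_1>1.
\end{gather*}
The last germ has zero order $ea_e$. We have $h_i|_{y=0}=u^{a_{d_i}}$ and $(h_i,g)=(v^{a_{d_ie}},g)$, so
\[
\dim\CC\{x_1\}/(h_i|_{y=0})=d_1a_{d_i},\qquad\dim\CC\{x_1,y\}/(h_i,g)=d_1e\,a_{d_ie}.
\]
The algebras $Q(H_{d_i})$ and $Q(H_{d_ie})$ arise from these two by adjoining $x_2,\dots,x_i$ in turn. The equation $F_k=0$ makes $x_{k+1}$ a root of degree $d_{k+1}/d_k$ of a nilpotent element, which multiplies the dimension by $d_{k+1}/d_k$. Hence $\pi(H_q)=qa_q$ for every period $q$.

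A point of exact period $q$ under $D$ has nonzero coordinates in the variables by which we divided to form $H_q$. So every zero $x\ne0$ of $F$ is a zero of one of the finitely many $H_q$, and the origin is an isolated zero of $F$. Thus $F\in\cE$, and Proposition \ref{divide} gives $\nu_q(F)=a_q$ for all $q\in PE(\Lambda)$.
\end{proof}

\end{document}
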